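\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{natbib}
\setcitestyle{authoryear}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]

\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Row}{\mathrm{Row}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Fix}{\mathrm{Fix}}

\title{All finite lattices are stable matching lattices\\ of markets of nearly optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
En and Faenza proved that every lattice with $n$ elements is the stable matching lattice of a market with $O(n^4)$ agents and path-independent choice functions. We show that $O(\sqrt n\log n)$ agents suffice, and that $2\sqrt{n-1}$ are necessary in the worst case. The market is constructed in polynomial time and its choice functions are efficiently computable. The proof rests on two tools: \emph{monotone networks}, whose fixed points can be realized as stable matchings, and \emph{derivations}, which build such networks from rectangle covers of the complement of the lattice order. We obtain derivations of near-linear cost by decomposing the lattice alternately from above and from below. We also show that two firms and unit-demand workers realize every lattice, and we determine, up to a factor of four, the least number of mutually acceptable pairs needed for each individual lattice.
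\end{abstract}

\section{Introduction}

The stable matchings of a marriage market \citep{gale1962} form a distributive lattice \citep{knuth1976}, and \citet{blair1984} showed that no further restriction holds: all finite distributive lattices occur. His markets can be very large. \citet{gusfield1987} later showed that small markets are enough, and this made it possible to transfer algorithmic questions between posets and stable marriages.

When agents may have several partners and choose among them through path-independent choice functions, stable matchings still exist \citep{roth1984} and still form a lattice, but distributivity can fail \citep{blair1988}. Blair asked which lattices occur in this model. \citet{en2025} answered that all of them do. For a lattice with $n$ elements, they construct a market with $O(n^4)$ agents. Their market is \emph{standard}, meaning that its choice functions have short descriptions and can be evaluated efficiently (see Section~\ref{sec:prelim}). To our knowledge, no smaller bound has appeared since. In this paper we ask how many agents are really needed.

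\smallskip
\noindent{\bf Our contributions.} Our first result lowers the exponent from $4$ to $1/2$. In particular, a market can always be much smaller than the lattice it realizes.

\begin{theorem}[All finite lattices are realized by small markets]\label{thm:main1}
Let $\mathcal L$ be a lattice with $n\ge2$ elements. There is a standard matching market instance with $O(\sqrt n\log n)$ agents whose stable matching lattice is order-isomorphic to $\mathcal L$. More generally, for every integer $p\ge2$ there is such an instance with $p$ firms and
$$O\Big(\frac{n\log^2n}{p}+\sqrt n\log n\Big)$$
workers, and it can be constructed deterministically in time polynomial in $n$ and $p$.
\end{theorem}

Our second result shows that the exponent $1/2$ is optimal, even among markets that are not standard. It uses the \emph{$2$-dimension} $\dim_2(\mathcal L)$, the least $r$ such that $\mathcal L$ has an order-embedding into the subsets of an $r$-element set \citep{trotter1975}.

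\begin{theorem}[Lower bound, and markets with two firms]\label{thm:main2}
Let $\mathcal L$ be a lattice with $n\ge2$ elements.
\begin{enumerate}[(i)]
\item In every market with path-independent choice functions that realizes $\mathcal L$, at least $\dim_2(\mathcal L)$ firm-worker pairs occur in some stable matching. If $\mathcal L$ is a chain, its sets $F$ of firms and $W$ of workers therefore satisfy $|F||W|\ge n-1$ and $|F|+|W|\ge2\sqrt{n-1}$.
\item $\mathcal L$ is realized by a many-to-one market with path-independent choice functions, two firms, and $2\dim_2(\mathcal L)$ workers.
\item $\mathcal L$ is realized by a standard many-to-one market with two firms and $|J|+|M|$ workers, where $J$ and $M$ are the sets of join-irreducible and meet-irreducible elements of $\mathcal L$.
\end{enumerate}
\end{theorem}

Thus, the number of agents in Theorem~\ref{thm:main1} is optimal in the worst case up to a factor $O(\log n)$. For every $p\le\sqrt n\log n$, the number of workers is optimal up to a factor $O(\log^2n)$. By parts (i) and (ii), the least number of mutually acceptable pairs needed to realize any given $\mathcal L$ lies between $\dim_2(\mathcal L)$ and $4\dim_2(\mathcal L)$.

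We do not know whether $O(\sqrt n)$ agents always suffice. They do when every element has a bounded number of immediate successors (Proposition~\ref{prop:degree}). We have not tried to optimize the running time, which is $O(n^6)$ in \citet{en2025}.

\smallskip
\noindent{\bf The techniques: Theorem 1.} \citet{en2025} start from a marriage market and add agents to remove unwanted stable matchings. We instead view a market as a communication network. A firm computes monotone Boolean functions, and a worker carries a bit from one firm to another by being matched to one of the two. A single worker can serve many disjoint pairs of firms. Consequently, a network with $m$ arcs and degrees $O(\sqrt m)$ fits into a market with $O(\sqrt m)$ agents (Section~\ref{sec:networks}).

We then need a network with about $n$ arcs whose fixed points form $\mathcal L$. Consider the $n\times n$ matrix that has a $1$ in position $(z,y)$ when $z\not\preceq y$, and a $0$ otherwise. Its ones are covered by its rows, and also by its columns. Any way of passing from the first cover to the second by small exchanges of all-ones rectangles gives a suitable network (Section~\ref{sec:derivations}).

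To find such exchanges, suppose that every element lies above at most $k$ elements. We greedily remove principal filters of size more than $k/2$, obtaining $O(n/k)$ blocks. Each block needs its own copy of the rows, which seems to cost $n^2/k$. However, each column has at most $k$ zeros, so the rows can first be compressed into $O(k\log n)$ rectangles, and all copies together cost only $O(n\log n)$. Within each block, once its least element is deleted, every element lies \emph{below} at most $k/2$ elements. This is the initial assumption for the dual order, with $k$ halved. Alternating between the two orders, we finish after $O(\log n)$ rounds.

\smallskip
\noindent{\bf The techniques: Theorem 2.} For the lower bound, we map a stable matching to the set of pairs that the firms would reject, and check that this is an order-embedding. The two constructions are networks with two nodes.

\smallskip
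\noindent{\bf Additional related work.} Stable matchings are described as fixed points of monotone maps in \citet{adachi2000}, \citet{fleiner2003} and \citet{hatfield2005}, and our lower bound follows this point of view. \citet{subramanian1994} and \citet{feder1995} relate one-to-one stable matchings to stable configurations of Boolean networks. The greedy block decomposition of a lattice, and the use of a meet or join as the representative of an element in a block, are due to \citet{munro2020}, who build on \citet{talamo1999}. They use these ideas for data structures of size about $n^{3/2}$. What we add is the alternation between the two orders, which lets the sparsity created in one round pay for the next. The description of monotone computation by rectangles goes back to \citet{razborov1995}; see also \citet{sokolov2017}. Lemma~\ref{lem:sparse} is a standard argument in the style of superimposed codes \citep{kautz1964,alon1986}, and the load balancing in Lemma~\ref{lem:routing} is in the spirit of \citet{valiant1981}.

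\section{Preliminaries}\label{sec:prelim}

All sets are finite. We write $[b]=\{1,\dots,b\}$, and $\uplus$ denotes both the disjoint union of sets and the sum of multisets. All constants hidden in $O(\cdot)$ are absolute.

\subsection{Lattices, matching markets, and stability}

We fix a lattice $\mathcal L=(X,\succeq)$, given by its order relation, with $n=|X|\ge2$, and set $\lambda=\lceil\log_2n\rceil$. For $x\in X$, let $\dn x=\{z\in X: z\preceq x\}$ and $\up x=\{y\in X:y\succeq x\}$. A set $A\subseteq X$ is \emph{convex} if $a\preceq x\preceq a'$ and $a,a'\in A$ imply $x\in A$. Every element is the join of the join-irreducible elements below it, and the meet of the meet-irreducible elements above it. A map $\psi$ between posets is an \emph{order-embedding} if $x\succeq x'\iff\psi(x)\succeq\psi(x')$, and an \emph{order-isomorphism} if it is also onto.

A matching market instance consists of firms $F$, workers $W$, and a choice function $\mathcal C_a$ for each agent $a$. This function selects a subset $\mathcal C_a(S)\subseteq S$ from each set $S$ of agents on the other side.

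\begin{definition}[Path-independence]
A choice function $\mathcal C$ is \emph{substitutable} if $a\in\mathcal C(S)$ and $S'\subseteq S$ imply $a\in\mathcal C(S'\cup\{a\})$. It is \emph{consistent} if $\mathcal C(S)\subseteq S'\subseteq S$ implies $\mathcal C(S')=\mathcal C(S)$. It is \emph{path-independent} if it has both properties. \hfill$\diamond$
\end{definition}

A \emph{matching} is a set $\mu\subseteq F\times W$, and $\mu(a)$ is the set of partners of $a$. It is \emph{individually rational} if $\mathcal C_a(\mu(a))=\mu(a)$ for all $a$. Agent $a$ \emph{demands} $a'$ at $\mu$ if $a'\in\mathcal C_a(\mu(a)\cup\{a'\})$. A pair outside $\mu$ \emph{blocks} $\mu$ if its two members demand each other. A matching is \emph{stable} if it is individually rational and no pair blocks it. For stable $\mu,\mu'$, write $\mu\succeq\mu'$ if $\mathcal C_f(\mu(f)\cup\mu'(f))=\mu(f)$ for all $f\in F$. With path-independent choice functions, this order makes the stable matchings a lattice \citep{blair1988}. The market \emph{realizes} $\mathcal L$ if this lattice is order-isomorphic to $\mathcal L$.

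As in \citet{en2025}, an instance is \emph{standard} if its choice functions are path-independent and are computed by an algorithm whose description and running time are polynomial in $|F|+|W|$. It is \emph{many-to-one} if every worker always chooses at most one firm.

\subsection{Balanced partitions}

We will use the following form of the Chernoff bound.

\begin{lemma}[Balanced partition]\label{lem:partition}
Given $s\ge1$ subsets $S_1,\dots,S_s$ of a set $\Omega$ and an integer $b\ge1$, one can compute in polynomial time a partition $\Omega=\Omega_1\uplus\dots\uplus\Omega_b$, with empty parts allowed, such that $|S_i\cap\Omega_c|\le2|S_i|/b+\log_2(sb)$ for all $i\in[s]$ and $c\in[b]$.
\end{lemma}
\begin{proof}
Assign each element to a uniformly random part, independently. The sum
$\sum_{i,c}2^{|S_i\cap\Omega_c|}(1+1/b)^{-|S_i|}$
has expectation $sb$. Fix the elements one at a time so that its conditional expectation, which is easy to compute, never increases. In the end each term is at most $sb$. Take logarithms and use $\log_2(1+1/b)\le2/b$.
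\end{proof}

\section{Representing lattices by monotone networks}\label{sec:tools}

In this section we show how to turn a network into a market, how to turn a derivation into a network, and how to find a cheap derivation. Section~\ref{sec:proof1} combines the three steps.

\subsection{Monotone networks and their markets}\label{sec:networks}

\begin{definition}[Monotone network]
A \emph{monotone network} $\mathcal N$ is a directed multigraph $(V,E)$ together with a monotone function $\varphi_e:2^E\to\{0,1\}$ for each arc $e$. If $e$ leaves $v$, then $\varphi_e(T)$ may depend only on $T\cap\delta^-(v)$. Here $\delta^-(v)$ and $\delta^+(v)$ are the sets of arcs entering and leaving $v$, and $|\delta^-(v)|+|\delta^+(v)|$ is the \emph{degree} of $v$. A \emph{fixed point} is a set $T\subseteq E$ with $T=\{e:\varphi_e(T)=1\}$. The fixed points, ordered by inclusion, form the poset $\Fix(\mathcal N)$. \hfill$\diamond$
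\end{definition}

We think of the arcs in $T$ as having value $1$, and of the others as having value $0$.

\begin{example}\label{ex:two}
Let $J$ and $M$ be as in Theorem~\ref{thm:main2}. Take two nodes, with an arc $e_z$ from the first to the second for each $z\in J$, and an arc $e'_y$ in the opposite direction for each $y\in M$. Let $\varphi_{e'_y}(T)=1$ if some $e_z\in T$ has $z\not\preceq y$. Let $\varphi_{e_z}(T)=1$ if $z\preceq y$ for all $e'_y\notin T$. Both rules are monotone.

Let $T$ be a fixed point and $x=\bigvee\{z:e_z\in T\}$. The first rule gives $\{y:e'_y\notin T\}=M\cap\up x$. This set has meet $x$, so the second rule gives $\{z:e_z\in T\}=J\cap\dn x$. Conversely, these two equations define a fixed point for every $x\in X$. Hence $\Fix(\mathcal N)$ is order-isomorphic to $\mathcal L$. This is the usual description of $\mathcal L$ as a concept lattice \citep{ganter1999}. \hfill$\triangle$
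\end{example}

\begin{definition}[Market of a colored network]\label{def:market}
Let $\mathcal N$ be a monotone network without loops, and let $\chi:E\to W$ be a coloring in which distinct arcs of the same color have no common endpoint. The instance $I(\mathcal N,\chi)$ has firms $V$, workers $W$, and the following choice functions.
\begin{enumerate}
\item \textbf{Firms}: for $v\in V$ and $S\subseteq W$, let $T_v(S)=\{e\in\delta^-(v):\chi(e)\in S\}$, and set
$$\mathcal C_v(S)=\chi(T_v(S))\ \cup\ \{\chi(e): e\in\delta^+(v),\ \chi(e)\in S,\ \varphi_e(T_v(S))=0\}.$$
\item \textbf{Workers}: given $S\subseteq V$, worker $w$ considers each arc of color $w$ separately. She selects its tail if the tail is in $S$. Otherwise, she selects its head if the head is in $S$. \hfill$\diamond$
\end{enumerate}
\end{definition}

\begin{lemma}[Fixed points are stable matchings]\label{lem:market}
The choice functions of $I(\mathcal N,\chi)$ are path-independent, and its stable matching lattice is order-isomorphic to $\Fix(\mathcal N)$.
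\end{lemma}
\begin{proof}
\emph{Path-independence.} A worker takes the best available firm from each of several disjoint preference lists of length two, which is substitutable and consistent. For a firm $v$, shrinking $S$ shrinks $T_v(S)$, so substitutability follows from the monotonicity of the $\varphi_e$. If $\mathcal C_v(S)\subseteq S'\subseteq S$, then $T_v(S')=T_v(S)$, and hence $\mathcal C_v(S')=\mathcal C_v(S)\cap S'=\mathcal C_v(S)$.

\emph{Stable matchings.} For $T\subseteq E$, let $\mu_T$ match $\chi(e)$ to the head of $e$ for each $e\in T$, and to the tail of $e$ for each $e\notin T$. Let $\mu$ be stable. By individual rationality, a worker is matched only to endpoints of arcs of her color, and to at most one endpoint of each. She is matched to at least one endpoint of each, as otherwise she and the head would block $\mu$. So $\mu=\mu_T$ for a unique $T$.

Now let $T$ be arbitrary, and note that $T_v(\mu_T(v))=T\cap\delta^-(v)$. The workers always satisfy individual rationality in $\mu_T$, and the firms do if and only if $\varphi_e(T)=0$ for all $e\notin T$. The only pairs outside $\mu_T$ in which the worker demands the firm consist of $\chi(e)$ and the tail of $e$, for $e\in T$. Such a pair blocks if and only if $\varphi_e(T)=0$. Thus $\mu_T$ is stable exactly when $T$ is a fixed point.

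\emph{Order.} Let $T,T'$ be fixed points. The head of $e$ never rejects $\chi(e)$, so $\mu_T\succeq\mu_{T'}$ implies $T\supseteq T'$. Conversely, let $T\supseteq T'$ and $S=\mu_T(v)\cup\mu_{T'}(v)$. Then $T_v(S)=T\cap\delta^-(v)$, and the arcs $e\in\delta^+(v)$ with $\varphi_e(T)=0$ are those outside $T$. Hence $\mathcal C_v(S)=\mu_T(v)$.
\end{proof}

\begin{lemma}[Packing a network into a market]\label{lem:packing}
Let $\mathcal N$ be a monotone network with $m$ arcs and degrees at most $\Delta$, where $\Delta\ge2$, and let $p\ge2$ be an integer. There is a market with path-independent choice functions, $p$ firms and at most $6m/p+\Delta$ workers whose stable matching lattice is order-isomorphic to $\Fix(\mathcal N)$.
\end{lemma}
\begin{proof}
Subdivide every arc by a new node that copies its input. This preserves the poset of fixed points, and now every arc joins an old node and a new node. The old nodes have total degree $2m$. Distribute them among $\lfloor p/2\rfloor\ge p/3$ groups, always adding the next node to a group of least total degree. Each group gets total degree at most $6m/p+\Delta$. Do the same with the new nodes, using $\lfloor p/2\rfloor$ other groups.

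Merge each group into one node, keeping all arcs and their functions, and add an isolated node if $p$ is odd. The fixed points do not change, and we have a bipartite multigraph on $p$ nodes. By K\H{o}nig's theorem, a bipartite multigraph of maximum degree $D$ has a proper edge coloring with $D$ colors, which can be found in polynomial time. Apply Lemma~\ref{lem:market}.
\end{proof}

\subsection{Rectangle covers and derivations}\label{sec:derivations}

For $Z,Y\subseteq X$, let $H(Z,Y)=\{(z,y)\in Z\times Y: z\not\preceq y\}$.

\begin{definition}[Rectangles and covers]
A \emph{rectangle} is a pair $R=(Z_R,Y_R)$ of possibly empty subsets of $X$ such that $Z_R\times Y_R\subseteq H(X,X)$. It \emph{covers} the pairs in $Z_R\times Y_R$. Its \emph{restriction} to $(Z,Y)$ is $(Z_R\cap Z,Y_R\cap Y)$. A \emph{cover of $(Z,Y)$} is a multiset of rectangles, each with $Z_R\subseteq Z$ and $Y_R\subseteq Y$, that together cover $H(Z,Y)$. The \emph{row cover} and the \emph{column cover} are
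$$\Row(Z,Y)=\{(\{z\},Y\setminus\up z):z\in Z\},\qquad \Col(Z,Y)=\{(Z\setminus\dn y,\{y\}):y\in Y\}.$$
\hfill$\diamond$
\end{definition}

\begin{definition}[Derivation]
An \emph{exchange} removes a multiset $\mathcal P$ of rectangles from a cover of $(Z,Y)$ and inserts a multiset $\mathcal Q$ of rectangles, with sides in $Z$ and $Y$, that covers exactly the same pairs as $\mathcal P$. Its \emph{size} is $|\mathcal P|+|\mathcal Q|$. A \emph{derivation} is a sequence of exchanges. Its \emph{cost} is the sum of their sizes, and its \emph{width} is their largest size. \hfill$\diamond$
\end{definition}

A derivation can be run backwards with the same cost and width. It can also be applied to part of a larger cover, leaving the other rectangles alone.

\begin{lemma}[Derivations give networks]\label{lem:network}
Suppose there is a derivation from $\Row(X,X)$ to $\Col(X,X)$ of cost $K$ and width at most $\Delta$, where $\Delta\ge2$. Then there is a monotone network $\mathcal N$ with $K+n$ arcs and degrees at most $\Delta$ such that $\Fix(\mathcal N)$ is order-isomorphic to $\mathcal L$.
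\end{lemma}
\begin{proof}
Run the derivation forwards and then backwards, so that it starts and ends with the row cover. Create a node for each exchange of this run, and a node $v_z$ for each $z\in X$. We regard $v_z$ as inserting the initial copy of row $z$ and as removing its final copy. Each copy of a rectangle in the run becomes an arc, from the node that inserts it to the node that removes it. The degrees sum to $2K+2n$, so there are $K+n$ arcs.

Write $s_R$ for the value of the arc $R$. Node $v_z$ copies its input. The node of an exchange $(\mathcal P,\mathcal Q)$ computes, for each $Q\in\mathcal Q$,
\begin{equation}\label{eq:gate}
s_Q=\bigvee_{z\in Z_Q}\ \bigwedge_{P\in\mathcal P:\,z\in Z_P}s_P ,
\end{equation}
where an empty disjunction is $0$ and an empty conjunction is $1$.

Given $Z^*,Y^*\subseteq X$, say that $s_R$ \emph{respects} $(Z^*,Y^*)$ if $s_R=1$ whenever $Z_R$ meets $Z^*$, and $s_R=0$ whenever $Y_R$ meets $Y^*$. We claim that if all inputs of~\eqref{eq:gate} respect $(Z^*,Y^*)$, then so does $s_Q$. Indeed, if $z\in Z_Q\cap Z^*$, the conjunction indexed by $z$ equals $1$. If $y\in Y_Q\cap Y^*$, then for each $z\in Z_Q$ the pair $(z,y)$ is covered by some $P\in\mathcal P$. This $P$ has $s_P=0$, so every conjunction equals $0$.

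Now let $U\subseteq X$ and $x=\bigvee U$. Give value $1$ to the initial rows of the elements of $U$, and $0$ to the other initial rows. Applying~\eqref{eq:gate} in the order of the run determines all remaining values, and they depend monotonically on $U$. The initial values respect $(U,\up x)$, hence so do the values of the columns in the middle of the run. So column $y$ has value $0$ if $y\succeq x$. Otherwise, some $z\in U$ has $z\not\preceq y$, and column $y$ has value $1$. These column values also respect $(\dn x,\up x)$, hence so do the values of the final rows. Therefore, the final copy of row $z$ has value $1$ if $z\preceq x$. Otherwise, its second side contains $x$, and it has value $0$.

The nodes $v_z$ require the initial and final values to agree. Thus, the fixed points are obtained exactly from the sets $U$ with $U=\dn\bigvee U$, that is, from the sets $\dn x$ with $x\in X$. A fixed point and its set $U$ depend monotonically on each other, which gives the order-isomorphism.
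\end{proof}

\subsection{Derivations of near-linear cost}

The next theorem is the core of the paper.

\begin{theorem}[Every lattice has a cheap derivation]\label{thm:derivation}
One can compute in polynomial time a derivation from $\Row(X,X)$ to $\Col(X,X)$ of cost $O(n\lambda^2)$ and width $O(\sqrt n\,\lambda)$.
\end{theorem}

We first describe two basic moves (Lemma~\ref{lem:moves}) and the decomposition into blocks (Lemma~\ref{lem:blocks}). We then state that the rows can be distributed cheaply to the blocks (Lemma~\ref{lem:routing}), and conclude by induction. The proof of Lemma~\ref{lem:routing} is deferred to Section~\ref{sec:deferred}.

\subsubsection{Proof of Theorem~\ref{thm:derivation}}

\paragraph{Basic moves.}

\begin{lemma}[Splitting and compressing]\label{lem:moves}
Let $\mathcal P$ be a cover of $(Z,Y)$ with $r$ rectangles.
\begin{enumerate}[(a)]
\item If $Y=Y_1\uplus\dots\uplus Y_q$, there is a derivation of cost at most $3r(q-1)$ and width at most $3$ from $\mathcal P$ to the sum of its restrictions to $(Z,Y_1),\dots,(Z,Y_q)$.
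\item If $r\ge1$, there is a derivation of cost at most $3|Z|+2r$ and width at most $3r$ from $\Row(Z,Y)$ to $\mathcal P$.
\end{enumerate}
The same holds with the roles of $Z$ and $Y$, and of rows and columns, interchanged.
\end{lemma}
\begin{proof}
For (a), split each rectangle by $q-1$ exchanges, each replacing one rectangle by two. For (b), divide $Z$ into at least one and at most $|Z|/r+1$ batches of size at most $r$. The $i$-th exchange removes the rows of batch $i$ and, if $i>1$, the restriction of $\mathcal P$ to the first $i-1$ batches. It inserts the restriction of $\mathcal P$ to the first $i$ batches. The cost is at most $|Z|+2r(|Z|/r+1)$.
\end{proof}

Let $\tau(Z,Y)$ be the least cost of a derivation from $\Row(Z,Y)$ to $\Col(Z,Y)$ of width at most $c_0\sqrt n\,\lambda$. Here $c_0\ge3$ is an absolute constant, large enough for the width bound in Lemma~\ref{lem:routing} below. Splitting each row, or merging two halves of each column, gives
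\begin{align}
\tau(Z,Y_1\uplus Y_2)&\le\tau(Z,Y_1)+\tau(Z,Y_2)+3|Z|,\label{eq:splitY}\\
\tau(Z_1\uplus Z_2,Y)&\le\tau(Z_1,Y)+\tau(Z_2,Y)+3|Y|.\label{eq:splitZ}
\end{align}
If $|Z|\le1$, or $|Y|\le1$, or $H(Z,Y)=Z\times Y$, then $(Z,Y)$ has a cover with one rectangle. In these cases, two applications of Lemma~\ref{lem:moves}(b) give
\begin{equation}\label{eq:one}
\tau(Z,Y)\le3|Z|+3|Y|+4.
\end{equation}

\paragraph{Thin sets and blocks.}

\begin{definition}[Thin set]
A set $A\subseteq X$ is \emph{$k$-thin} if it is convex and every $a\in A$ satisfies $|A\cap\dn a|\le k$ and $|A\cap\up a|\le2k$. It is \emph{dually $k$-thin} if the same holds with $\dn$ and $\up$ interchanged. \hfill$\diamond$
\end{definition}

The decomposition below is that of \citet{munro2020}, applied to the dual order.

\begin{lemma}[Block decomposition]\label{lem:blocks}
Let $k\ge1$ and let $A$ be $k$-thin. There is a partition $A=A'\uplus B_1\uplus\dots\uplus B_q$, with $q\ge0$, such that:
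\begin{enumerate}[(a)]
\item each $B_i$ is convex, has a least element $g_i$, and satisfies $k/2<|B_i|\le2k$; in particular, $qk\le2|A|$;
\item $A'$ and all the sets $B_i^\circ=B_i\setminus\{g_i\}$ are dually $(k/2)$-thin;
\item no element of $A\setminus A'$ lies below an element of $A'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $A_0=A$. As long as some $g\in A_{i-1}$ has $|A_{i-1}\cap\up g|>k/2$, let $g_i$ be a maximal such element, and set $B_i=A_{i-1}\cap\up g_i$ and $A_i=A_{i-1}\setminus B_i$. Let $A'$ be the set left at the end.

Each $A_i$ is lower closed in $A$. This proves (c) and shows that $A_i$ is convex. Hence $B_i$ and $B_i^\circ$ are convex as well, and (a) follows. By the maximality of $g_i$, each $a\in B_i^\circ$ has $|B_i^\circ\cap\up a|\le k/2$. The same bound holds in $A'$ by the stopping rule. The bound $k$ on the number of elements below $a$ is inherited from $A$, which proves (b).
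\end{proof}

\paragraph{Representatives.} Fix such a decomposition. We define a map $\pi_i$ on $A$ for each $i\in[q]$. If $z\in A$ lies below some $y\in B_i$, set $\pi_i(z)=z\vee g_i$. This element belongs to $B_i$, since $g_i\preceq z\vee g_i\preceq y$ and $B_i$ is convex. If there are other elements in $A$, choose one of them and let $\pi_i$ map all of them to it. The image $\hat B_i=\pi_i(A)$ consists of $B_i$ and at most one more element, and
\begin{equation}\label{eq:rep}
z\preceq y\iff\pi_i(z)\preceq y\qquad\text{for all }z\in A,\ y\in B_i.
\end{equation}
By~\eqref{eq:rep}, the following is a cover of $(A,B_i)$:
$$\mathcal K_i=\{K_{i,t}:t\in\hat B_i\},\qquad K_{i,t}=(\pi_i^{-1}(t),\,B_i\setminus\up t).$$

\begin{lemma}[Distributing the rows to the blocks]\label{lem:routing}
Suppose $q\ge1$, and let $B=B_1\uplus\dots\uplus B_q$. One can compute in polynomial time a derivation from $\Row(A,B)$ to $\mathcal K_1\uplus\dots\uplus\mathcal K_q$ of cost $O(\lambda|A|)$ and width $O(\sqrt n\,\lambda)$.
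\end{lemma}

\paragraph{Conclusion of the proof.}

\begin{proof}[Proof of Theorem~\ref{thm:derivation}]
We show by induction on $k\in\{\frac12,1,2,4,\dots\}$, for all lattices with $n$ elements at once, that every $k$-thin or dually $k$-thin set $A$ satisfies
\begin{equation}\label{eq:induction}
\tau(A,A)\le c\,\lambda\,|A|\log_2(2k),
\end{equation}
where $c$ is an absolute constant. This is clear for $A=\emptyset$, which is the only possibility when $k=\frac12$. So let $k\ge1$. Swapping the two sides of every rectangle and reversing a derivation shows that $\tau(A,A)$ is the same in $\mathcal L$ and in its dual. We may therefore assume that $A$ is $k$-thin, and apply Lemma~\ref{lem:blocks}. If $q=0$, then $A=A'$ and we are done by induction. Let $q\ge1$.

First, Lemma~\ref{lem:blocks}(c) gives $H(B,A')=B\times A'$. By~\eqref{eq:splitY}, \eqref{eq:splitZ} and~\eqref{eq:one},
$$\tau(A,A)\le\tau(A,B)+\tau(A',A')+O(|A|).$$

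Next, take a derivation from $\Row(\hat B_i,B_i)$ to $\Col(\hat B_i,B_i)$, and replace each rectangle $(Z_R,Y_R)$ in it by $(\pi_i^{-1}(Z_R),Y_R)$. By~\eqref{eq:rep}, the result is a derivation from $\mathcal K_i$ to $\Col(A,B_i)$, with the same cost and width. Together with Lemma~\ref{lem:routing}, this shows
$$\tau(A,B)\le O(\lambda|A|)+\sum_{i=1}^q\tau(\hat B_i,B_i).$$

Finally, $(\hat B_i,B_i)$ arises from $(B_i^\circ,B_i^\circ)$ by adding at most two rows and one column. So~\eqref{eq:splitY}, \eqref{eq:splitZ} and~\eqref{eq:one} give $\tau(\hat B_i,B_i)\le\tau(B_i^\circ,B_i^\circ)+O(|B_i|)$. Altogether, for an absolute constant $c$,
$$\tau(A,A)\le c\,\lambda|A|+\tau(A',A')+\sum_{i=1}^q\tau(B_i^\circ,B_i^\circ).$$
The sets $A',B_1^\circ,\dots,B_q^\circ$ are disjoint subsets of $A$ and are dually $(k/2)$-thin. By induction, the right-hand side is at most $c\lambda|A|(1+\log_2k)$, which proves~\eqref{eq:induction}.

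The set $X$ is $2^\lambda$-thin, so $\tau(X,X)\le c\,n\lambda(\lambda+1)$. Each bound above comes from an explicit derivation. The recursion has $O(\lambda)$ levels and the sets at each level are disjoint, so the whole derivation is found in polynomial time.
\end{proof}

\subsubsection{Deferred proofs}\label{sec:deferred}

We first recall that a matrix with few zeros in each column has a small cover, with equal rows counted only once.

\begin{lemma}[Sparse columns give small covers]\label{lem:sparse}
Let $Z,Y\subseteq X$, and let $\pi:Z\to X$ satisfy $z\preceq y\iff\pi(z)\preceq y$ for all $z\in Z$ and $y\in Y$. Let $d\ge1$, and suppose that $|\pi(Z\cap\dn y)|\le d$ for all $y\in Y$. Then one can compute in polynomial time a cover of $(Z,Y)$ with $\lceil8d\lambda\rceil$ rectangles.
\end{lemma}
\begin{proof}
Put each element of $\pi(Z)$ into a set $S$ independently with probability $1/(2d)$. Then
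$$R=\big(\pi^{-1}(S),\ \{y\in Y:S\cap\dn y=\emptyset\}\big)$$
is a rectangle. Let $(z,y)\in H(Z,Y)$. The set $\pi(Z)\cap\dn y=\pi(Z\cap\dn y)$ has at most $d$ elements and does not contain $\pi(z)$. So $R$ covers $(z,y)$ with probability at least $\frac1{2d}\cdot\frac12$. By fixing the random choices one at a time, as in Lemma~\ref{lem:partition}, we find a rectangle that covers at least a fraction $1/(4d)$ of the pairs not yet covered. After $\lceil8d\lambda\rceil$ repetitions, at most $n^2e^{-2\lambda}<1$ pairs remain.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:routing}]
Recall that $qk\le2|A|$. We consider two cases.

\smallskip
\noindent\textbf{Case 1}: $k>n/\lambda$. Then $q\le2\lambda$. By Lemma~\ref{lem:moves}(a), we pass to $\biguplus_i\Row(A,B_i)$ at cost at most $3q|A|$. For each $i\in[q]$ and $t\in\hat B_i$, Lemma~\ref{lem:moves}(b) with $r=1$ turns $\Row(\pi_i^{-1}(t),B_i)$ into $K_{i,t}$ at cost at most $5|\pi_i^{-1}(t)|$. The total cost is at most $8q|A|\le16\lambda|A|$, and the width is at most $3$.

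\smallskip
\noindent\textbf{Case 2}: $k\le n/\lambda$. Let $b=\lceil\sqrt{k/\lambda}\,\rceil$.

\emph{Partitions.} We claim that there are partitions $A=Z_1\uplus\dots\uplus Z_b$ and $\hat B_i=O_{i,1}\uplus\dots\uplus O_{i,b}$, for $i\in[q]$, such that for all $a,c\in[b]$ and $i\in[q]$,
\begin{align}
|Z_a\cap\dn y|&\le10k/b&&\text{for all }y\in A,\label{eq:load1}\\
|O_{i,c}\cap\pi_i(Z_a\cap\dn y)|&\le36k/b^2&&\text{for all }y\in B_i,\label{eq:load2}\\
|O_{i,c}|&\le14k/b.\label{eq:load3}
\end{align}
For $b=1$ this is immediate, since $A$ is $k$-thin and $|\hat B_i|\le2k+1\le3k$.

Let $b\ge2$. Then $b\le2\sqrt{k/\lambda}$, so $\lambda\le4k/b^2$; also $b\le n$. We use Lemma~\ref{lem:partition} with $s\le bn+1$ sets, so that its error term satisfies $\log_2(sb)\le4\lambda\le16k/b^2\le8k/b$. Applied to the sets $A\cap\dn y$ for $y\in A$, it gives~\eqref{eq:load1}. Then, for each $i$, apply it to $\hat B_i$ itself and to the sets $\pi_i(Z_a\cap\dn y)$ for $a\in[b]$ and $y\in B_i$. The latter sets have size at most $10k/b$, so we obtain~\eqref{eq:load2} and~\eqref{eq:load3}. This proves the claim. Note that the right-hand sides of~\eqref{eq:load1} and~\eqref{eq:load2} are at least $1$ for every value of $b$.

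\emph{Covers.} By~\eqref{eq:load1} and Lemma~\ref{lem:sparse} with the identity map, $(Z_a,B)$ has a cover $\mathcal P_a$ with $r_1=O(k\lambda/b)$ rectangles. By~\eqref{eq:rep}, \eqref{eq:load2} and Lemma~\ref{lem:sparse} with the map $\pi_i$, the pair
$$\big(Z_a\cap\pi_i^{-1}(O_{i,c}),\ B_i\big)$$
has a cover $\mathcal Q_{i,a,c}$ with $r_2=O(k\lambda/b^2)$ rectangles.

\emph{The derivation.} We proceed in four steps.
\begin{enumerate}
\item For each $a$, pass from $\Row(Z_a,B)$ to $\mathcal P_a$ by Lemma~\ref{lem:moves}(b). The total cost is at most $3|A|+2br_1$, and the width is at most $3r_1$.
\item Split each $\mathcal P_a$ into its restrictions to the pairs $(Z_a,B_i)$ by Lemma~\ref{lem:moves}(a). The total cost is at most $3qbr_1$, and the width is at most $3$.
\item For each $i$ and $a$, exchange the restriction of $\mathcal P_a$ to $(Z_a,B_i)$ for $\biguplus_c\mathcal Q_{i,a,c}$. Both are covers of $(Z_a,B_i)$, and the size is $r_1+br_2$.
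\item For each $i$ and $c$, exchange $\biguplus_a\mathcal Q_{i,a,c}$ for $\{K_{i,t}:t\in O_{i,c}\}$. Both are covers of $(\pi_i^{-1}(O_{i,c}),B_i)$, and by~\eqref{eq:load3} the size is at most $br_2+14k/b$.
\end{enumerate}
We end with $\mathcal K_1\uplus\dots\uplus\mathcal K_q$. Steps 3 and 4 consist of $2qb$ exchanges of size $O(k\lambda/b)$, so the total cost is $O(|A|+qk\lambda)=O(\lambda|A|)$. The width is $O(k\lambda/b)$, and $k\lambda/b\le\sqrt k\,\lambda^{3/2}\le\sqrt n\,\lambda$ because $k\le n/\lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main1}}\label{sec:proof1}

By Theorem~\ref{thm:derivation} and Lemma~\ref{lem:network}, there is a monotone network with $O(n\lambda^2)$ arcs and degrees $O(\sqrt n\,\lambda)$ whose fixed points form a lattice order-isomorphic to $\mathcal L$. By Lemma~\ref{lem:packing}, $\mathcal L$ is realized by a market with path-independent choice functions, $p$ firms, and $O(n\lambda^2/p+\sqrt n\,\lambda)$ workers. Taking $p=\lceil\sqrt n\,\lambda\rceil$ gives $O(\sqrt n\log n)$ agents. All steps are deterministic and take polynomial time.

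It remains to check that the instance is standard. If necessary, add workers whose color is not used, so that there are at least $\sqrt n$ agents. Then any polynomial in $n$ and $p$ is also polynomial in the number of agents. The choice functions of Definition~\ref{def:market} are specified by the colored network, in which each $\varphi_e$ either copies an input or is a formula~\eqref{eq:gate} of size polynomial in $n$. They can therefore be described in polynomial space and evaluated in polynomial time. \hfill$\square$

\section{Stable matchings and the 2-dimension}

We now turn to the lower bound. Fix any market with path-independent choice functions, and let $P\subseteq F\times W$ be the set of pairs that occur in some stable matching. For a stable matching $\mu$, let
$$\sigma(\mu)=\{(f,w)\in P: f\text{ does not demand }w\text{ at }\mu\}.$$
We repeatedly use substitutability in the following form: an agent that is available but not chosen from a set is not chosen from any larger set.

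\begin{lemma}[Rejected pairs determine the order]\label{lem:embedding}
For stable matchings $\mu,\mu'$, we have $\mu\succeq\mu'$ if and only if $\sigma(\mu)\supseteq\sigma(\mu')$.
\end{lemma}
\begin{proof}
Suppose $\mu\succeq\mu'$ and $f$ demands $w$ at $\mu$. Let $S=\mu(f)\cup\mu'(f)\cup\{w\}$. The workers in $\mu'(f)\setminus\mu(f)$ are not chosen from $\mu(f)\cup\mu'(f)$, so $\mathcal C_f(S)\subseteq\mu(f)\cup\{w\}$. By consistency, $\mathcal C_f(S)=\mathcal C_f(\mu(f)\cup\{w\})$, and this set contains $w$. By substitutability, $f$ demands $w$ at $\mu'$. Hence $\sigma(\mu)\supseteq\sigma(\mu')$.

Conversely, suppose $\sigma(\mu)\supseteq\sigma(\mu')$. A pair $(f,w)\in\mu\setminus\mu'$ lies in $P\setminus\sigma(\mu)$, so $f$ demands $w$ at $\mu'$. Since $\mu'$ is stable, $w$ does not demand $f$ at $\mu'$, and thus $f\notin\mathcal C_w(\mu(w)\cup\mu'(w))$. By consistency and individual rationality, $\mathcal C_w(\mu(w)\cup\mu'(w))=\mu'(w)$ for every $w$.

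Now take $(f,w)\in\mu'\setminus\mu$. By the last equation and substitutability, $w$ demands $f$ at $\mu$. Since $\mu$ is stable, $f$ does not demand $w$ at $\mu$, and thus $w\notin\mathcal C_f(\mu(f)\cup\mu'(f))$. By consistency and individual rationality, $\mathcal C_f(\mu(f)\cup\mu'(f))=\mu(f)$ for every $f$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main2}}

(i) By Lemma~\ref{lem:embedding}, a market that realizes $\mathcal L$ gives an order-embedding of $\mathcal L$ into $2^P$. So $\dim_2(\mathcal L)\le|P|\le|F||W|$. A chain of $n$ distinct subsets needs a ground set of size at least $n-1$, and $|F|+|W|\ge2\sqrt{|F||W|}$.

(ii) Let $r=\dim_2(\mathcal L)$, and let $\psi:X\to2^{[r]}$ be an order-embedding. For $U\subseteq[r]$, define
$$\gamma(U)=\psi\Big(\bigvee\{x\in X:\psi(x)\subseteq U\}\Big).$$
The map $\gamma$ is monotone, takes values in $\psi(X)$, and fixes every element of $\psi(X)$. So its fixed points are exactly $\psi(X)$. Take a network with two nodes and $r$ arcs in each direction, in which one node applies $\gamma$ to its input and the other copies its input. Its poset of fixed points is order-isomorphic to $\mathcal L$. Give every arc its own color and apply Lemma~\ref{lem:market}. There are two firms and $2r$ workers, and each worker chooses at most one firm.

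(iii) Give every arc of the network in Example~\ref{ex:two} its own color and apply Lemma~\ref{lem:market}. The choice functions can be evaluated from the restriction of $\preceq$ to $J\times M$, so the instance is standard. \hfill$\square$

\section{Lattices with few immediate successors}

Theorems~\ref{thm:main1} and~\ref{thm:main2} leave a factor of $\log n$ open. We close this gap for lattices of bounded degree, a class that contains the chains used in the lower bound. The argument is a form of the diamond lemma of \citet{newman1942}.

\begin{proposition}[Bounded degree]\label{prop:degree}
If every element of $\mathcal L$ has at most $D$ immediate successors, then $\mathcal L$ is realized by a standard instance with $O(D\sqrt n)$ agents.
\end{proposition}
\begin{proof}
Call $U\subseteq X$ \emph{closed} if it contains the minimum of $\mathcal L$ and obeys two kinds of rules. First, if an immediate successor of $x$ is in $U$, then $x\in U$. Second, if $a,b\in U$ are immediate successors of a common element, then $a\vee b\in U$. Every set $\dn x$ is closed.

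Conversely, let $U$ be closed. Then $U$ is lower closed. We show by downward induction that $U\cap\up x$ has a greatest element $h(x)$ for every $x\in U$. If no immediate successor of $x$ is in $U$, then $h(x)=x$. Otherwise, let $a,b\in U$ be immediate successors of $x$. Since $a\vee b\in U$, we have $h(a)\succeq a\vee b\succeq b$, and so $h(a)\preceq h(b)$. By symmetry, $h(a)=h(b)$, and this common element is the greatest one in $U\cap\up x$. Taking $x$ to be the minimum of $\mathcal L$ shows that $U=\dn h(x)$.

Introduce a bit $u_x$ for each $x\in X$. Set it to $1$ for the minimum element. For every other $x$, set it to the disjunction of $u_x$ itself and the premises of all rules with conclusion $x$. The solutions of this monotone system are the indicator vectors of the closed sets. There are $O(D^2n)$ rules. Using binary conjunctions, binary disjunctions and copying nodes, the system becomes a monotone network with $O(D^2n)$ arcs and degrees at most $3$, in which all values depend monotonically on the bits $u_x$. Apply Lemma~\ref{lem:packing} with $p=\lceil D\sqrt n\,\rceil$. The instance is standard by the argument of Section~\ref{sec:proof1}.
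\end{proof}

\end{document}
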